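\documentclass[aps,prd,nofootinbib,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Analytic waveforms for the spurious radiation of black-hole collisions\\
from conformally flat and Kerr-Schild data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate how the initial burst of radiation in a head-on collision depends
on the type of initial data, for nonspinning black holes of arbitrary masses
$m_1$, $m_2$ at a large separation $D$. For Brill-Lindquist data we obtain the
leading-order waveform in closed form, with all multipoles included. We obtain
its energy to next-to-leading order,
$E_{\rm ini}=(m_1^2m_2^2/2D^3)\,[1-(98/3-41\pi^2/16)M/D]$, where $M=m_1+m_2$.
Misner data produce the same burst up to a relative difference
$1.75\times10^{-3}[(m_1^3+m_2^3)/D^3]^{1/2}$. For the plain superposition of
Kerr-Schild holes, solving the constraints does not remove the excess radiation
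seen in simulations. Each hole emits a step $2m_1m_2\sin^2\theta/D$ in the
strain, and the energy decreases only as $D^{-2}$.
\end{abstract}

\maketitle

\section{Introduction}

Numerical relativity now supplies the waveforms against which models of
black-hole mergers are calibrated. The simulations start from data that only
approximate the intended binary, and the mismatch is emitted as a burst of
spurious radiation. This burst still affects the accuracy of the most precise
codes \cite{Chaudhary2026}.

Sperhake \cite{Sperhake2007} compared three-dimensional evolutions of
Brill-Lindquist \cite{Brill1963}, Misner \cite{Misner} and superposed
Kerr-Schild \cite{Matzner1999} data, for equal masses and four values of the
binding energy. The first two types agreed within errors of a few percent. The
burst of the third carried about fifteen times more energy. The Kerr-Schild data
violated the constraints, and it was left open how much of the excess would
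survive a constraint solve. Later numerical studies compared further data sets
\cite{Lovelace2009,Varma2018} and fitted the effect of the burst on the holes
\cite{Higginbotham2019}. Data with post-Newtonian (PN) content have been
designed to reduce it \cite{Tichy2003,JMcD2009}.

The burst has also been studied in several limits. Perturbation theory covers
holes that start close together \cite{Price1994,Abrahams1996} and single boosted
holes \cite{Gleiser2002}. For extreme mass ratios the perturbation equations
have been integrated numerically \cite{Martel2002,Lousto2004}. Valiente Kroon
\cite{Kroon2003} found the leading loss of Bondi mass as the retarded time tends
to $-\infty$. It is further known that the mass of Brill-Lindquist data exceeds
the static 2PN energy by $m_1^2m_2^2/(2D^3)$ \cite{Blanchet2003,Faye2004}, and
that the Misner and Brill-Lindquist metrics agree to high PN order after a shift
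of the centers \cite{Jaranowski1999}. We know of no calculation of the burst
itself for widely separated holes of comparable mass.

This paper provides that calculation for holes released from rest. Let
$M=m_1+m_2$ and $\epsilon=M/D$, let $u$ be the retarded time, and let $\theta$
be the angle from the collision axis. For Brill-Lindquist data we find, at
leading order,
\begin{equation}
 r\Psi_4=\frac{12\,m_1m_2D^2\sin^2\theta\;{\rm sgn}(u)}
              {(4u^2+D^2\sin^2\theta)^{5/2}}\;
         \Theta\big(2|u|-D|\cos\theta|\big),
 \label{eq:psi4}
\end{equation}
where $\Theta$ is the step function. We determine the energy of the burst to one
order beyond this,
\begin{equation}
 E_{\rm ini}=\frac{m_1^2m_2^2}{2D^3}
 \left[1-\left(\frac{98}{3}-\frac{41\pi^2}{16}\right)\epsilon+o(\epsilon)\right].
 \label{eq:main}
\end{equation}
The leading term equals the known mass excess. The second term differs from the
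corresponding excess over the 3PN Hamiltonian, because the holes begin to fall
while the burst is emitted. We then calculate the difference between the Misner
and Brill-Lindquist bursts. Finally, we show that the burst energy of
constraint-solved, unattenuated Kerr-Schild data exceeds Eq.~(\ref{eq:main}) by a
factor that grows linearly with $D$.

The derivations are matched asymptotic expansions in $\epsilon$ of the kind
customary in PN theory. They cover retarded times of order $D$ and do not give
the merger signal. All simulation results quoted are from the literature.

Section \ref{sec:frame} reduces the Einstein equations to a wave equation, and
Sec.~\ref{sec:headon} treats the three data types. We test the results in
Sec.~\ref{sec:tests} and summarize them in Sec.~\ref{sec:summary}. The integrals
are evaluated in Appendices \ref{app:plane} and \ref{app:energy}. We use $G=c=1$.
The label $A=1,2$ denotes a hole and $B$ its companion.

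\section{Analytic framework}
\label{sec:frame}

\subsection{Initial data}

The holes start at $\vec x_1=-D\vec e/2$ and $\vec x_2=D\vec e/2$, where $\vec e$
is a unit vector. We write $r_A=|\vec x-\vec x_A|$ and $U=\sum_A m_A/r_A$, with
$m_A$ the horizon masses. Brill-Lindquist data are
\begin{equation}
 \gamma_{ij}=\psi^4\delta_{ij},\qquad K_{ij}=0,\qquad
 \psi=1+\sum_A\frac{\mu_A}{2r_A}.
 \label{eq:BL}
\end{equation}
Misner data have the same form, with an infinite series of image poles inside
each throat. The plain Kerr-Schild superposition is
\begin{equation}
 \tilde\gamma_{ij}=\delta_{ij}+\sum_A\frac{2m_A}{r_A}\,
 \partial_ir_A\,\partial_jr_A,\qquad
 K^i{}_j={}^{1}K^i{}_j+{}^{2}K^i{}_j .
 \label{eq:KS}
\end{equation}
We treat these last data at leading order only, so their mass parameters need
not be distinguished from the horizon masses.

\subsection{Gauge conditions and treatment of the black holes}

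To evolve the data (\ref{eq:BL}) we use maximal slicing and a gauge of Dirac type
(cf.\ Ref.~\cite{Bonazzola2004}),
\begin{equation}
 \gamma_{ij}=\psi^4(\delta_{ij}+\sigma_{ij}),\qquad
 \sigma_{ii}=\partial_j\sigma_{ij}=0,\qquad
 K_{ij}=\psi^4\tilde A_{ij},\qquad \alpha=\Phi/\psi .
\end{equation}
Initially $\sigma=\dot\sigma=0$. We expand in $\epsilon$ at fixed $t/D$ and
$\vec x/D$. The velocities $\vec v_A$ are then $O(\epsilon)$, while $\sigma$,
$\tilde A$ and the shift $\beta$ are $O(\epsilon^2)$.

We need the fields through order $\epsilon^3$. To this order nonspinning holes
act as point masses \cite{effacement}. Outside the holes, the Hamiltonian
constraint and the slicing condition state that $\psi$ and $\Phi$ are harmonic
up to $O(\epsilon^3)$. Hence
\begin{equation}
 \psi=1+\sum_A\frac{\mu_A}{2r_A}+O(\epsilon^3),\qquad
 \Phi=1-\sum_A\frac{\nu_A}{2r_A}+O(\epsilon^3),
\end{equation}
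with the poles at the instantaneous positions.

At hole $A$ the regular parts of these functions are $\psi_e=1+m_B/(2D)$ and
$\Phi_e=1-m_B/(2D)$. We match to a static Schwarzschild slice with isotropic
radius $\psi_e^2r_A$. This gives $\mu_A=m_A/\psi_e$ and
$\nu_A=m_A\Phi_e/\psi_e^2$, that is,
\begin{equation}
 \mu_A=m_A\Big(1-\frac{m_B}{2D}\Big),\qquad
 \nu_A=m_A\Big(1-\frac{3m_B}{2D}\Big).
 \label{eq:munu}
\end{equation}
In particular, $\Phi\psi=1+O(\epsilon^2)$.

The motion is needed only at Newtonian order, with forces
$\vec F_1=-\vec F_2=m_1m_2\vec e/D^2$. Define
$(L\beta)_{ij}=2\partial_{(i}\beta_{j)}-\frac23\delta_{ij}\partial_k\beta_k$.
The momentum constraint is
$\partial_j(L\beta)_{ij}=16\pi\sum_Am_Av_A^i\delta^3(\vec x-\vec x_A)$, and the
time derivative of its solution is
\begin{equation}
 \dot\beta_i=\sum_A\Big[-\frac{4F_A^i}{r_A}
 +\frac12F_A^j\,\partial_i\partial_jr_A\Big]+O(\epsilon^3).
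 \label{eq:shift}
\end{equation}

\subsection{Formulation of the Einstein equations}

Let a tilde refer to the metric $\delta_{ij}+\sigma_{ij}$. Up to pure traces, the
conformal transformation laws are
\begin{equation}
 R_{ij}=\tilde R_{ij}-\frac{2\tilde D_i\tilde D_j\psi}{\psi}
 +\frac{6\,\partial_i\psi\,\partial_j\psi}{\psi^2},\qquad
 D_iD_j\alpha=\tilde D_i\tilde D_j\alpha
 -\frac{4\,\partial_{(i}\alpha\,\partial_{j)}\psi}{\psi}.
\end{equation}
With $\alpha=\Phi/\psi$ they give an exact identity for the trace-free parts,
\begin{equation}
 \psi^2\big[\alpha R_{ij}-D_iD_j\alpha\big]^{\rm TF}
 =\big[\Phi\psi\tilde R_{ij}-\tilde D_i\tilde D_j(\Phi\psi)
 +8\,\partial_{(i}\Phi\,\partial_{j)}\psi\big]^{\rm TF}.
\end{equation}
Every term on the right is $O(\epsilon^2)$, and
$\tilde R_{ij}=-\frac12\Delta\sigma_{ij}+O(\epsilon^4)$. With errors
$O(\epsilon^4)$, the evolution equations are therefore
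\begin{align}
 2\alpha\tilde A_{ij}&=(L\beta)_{ij}-\dot\sigma_{ij},\\
 \psi^6\partial_t\tilde A_{ij}&=-\tfrac12\Delta\sigma_{ij}
 +\Big[8\,\partial_{(i}\Phi\,\partial_{j)}\psi-\partial_i\partial_j(\Phi\psi)
 -8\pi\sum_Am_Av_A^iv_A^j\delta^3(\vec x-\vec x_A)\Big]^{\rm TF}.
\end{align}

We eliminate $\tilde A$, use $\psi^6/\alpha=1+4U+O(\epsilon^2)$, and take the
transverse-traceless (TT) part. The result is
\begin{equation}
 \ddot\sigma-\Delta\sigma=
 \big[(1-\epsilon)S^0+S^v+S^\beta-4U\ddot\sigma\big]^{\rm TT}+O(\epsilon^4),
 \label{eq:wave}
\end{equation}
with
\begin{equation}
 S^0_{ij}=8m_1m_2\,\partial_{(i}\frac1{r_1}\,\partial_{j)}\frac1{r_2},\qquad
 S^v_{ij}=16\pi\sum_Am_Av_A^iv_A^j\delta^3(\vec x-\vec x_A),\qquad
 S^\beta_{ij}=4U(L\dot\beta)_{ij}.
\end{equation}
The factor $1-\epsilon$ follows from Eq.~(\ref{eq:munu}), since
$\mu_1\nu_2+\mu_2\nu_1=2m_1m_2(1-\epsilon)$.

The products $\partial\Phi\,\partial\psi$ and $UL\dot\beta$ also contain singular
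terms in which both factors belong to the same hole. These terms have $\ell=0$
and $\ell=1$ about that hole, whereas TT tensors have $\ell\ge2$. They drop out
for any rotationally invariant regularization.

\subsection{Wave extraction}

Let $\vec n$ point to the observer, and put $c=\cos\theta=\vec n\cdot\vec e$ and
$s=\sin\theta$. In planes orthogonal to $\vec n$ we use Cartesian coordinates
$X,Y$, with $X$ along the projection of $\vec e$. For a symmetric tensor we write
$S_+=(S_{XX}-S_{YY})/2$. By symmetry only this polarization is present. We denote
the rescaled strain by $h=\lim r\sigma_+$ and the news by $N=\partial_uh$, so
that $r\Psi_4=\partial_uN$.

The TT projection commutes with the wave operator and acts algebraically on
radiation. A source $S$ in Eq.~(\ref{eq:wave}), acting for $t>0$, thus produces
\begin{equation}
 h(u,\vec n)=\frac1{4\pi}\int S_+(u+\vec n\cdot\vec x,\vec x)\,
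 \Theta(u+\vec n\cdot\vec x)\,d^3x .
\end{equation}
We take $r\to\infty$ before expanding $S$ in powers of $t$. Only two time
dependences occur. In terms of the plane integral
\begin{equation}
 \mathcal R[S](u)=\frac1{4\pi}\int_{\vec n\cdot\vec x=-u}S_+\,dX\,dY,
\end{equation}
they give
\begin{equation}
 S(\vec x):\quad N=\mathcal R[S],\qquad\qquad
 \tfrac12t^2S(\vec x):\quad N=\int_{-\infty}^u(u-u')\,\mathcal R[S](u')\,du'.
 \label{eq:rules}
\end{equation}
The radiated energy is $\|N\|^2=\langle N,N\rangle$, where
\begin{equation}
 \langle F,G\rangle=\frac1{16\pi}\int du\,d\Omega\;F\,G .
\end{equation}

\section{Head-on collisions}
\label{sec:headon}

\subsection{Brill-Lindquist data}

\subsubsection{Waveform}

At order $\epsilon^2$ the only source is $S^0$, with the holes at their initial
positions. The distances of the holes from the plane $\vec n\cdot\vec x=-u$ are
$w_{1,2}=|u\mp Dc/2|$. We define
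\begin{equation}
 w=w_1+w_2=\max(2|u|,D|c|),\qquad b=Ds,\qquad
 \rho=\sqrt{w^2+b^2},\qquad y=\frac w\rho,
\end{equation}
and
\begin{equation}
 q(y)=\frac{1-y}{1+y},\qquad f(y)=(2+y)\,q(y),\qquad g=\frac{f(y)}{\rho^2}.
\end{equation}
The plane integral of $S^0$ is evaluated in Appendix \ref{app:plane}. It gives
\begin{equation}
 N_0=-2m_1m_2\,g=-\frac{2m_1m_2\,b^2(2\rho+w)}{\rho^3(\rho+w)^2}.
 \label{eq:N0}
\end{equation}
Since $\partial_wg=-3b^2/\rho^5$, differentiation yields Eq.~(\ref{eq:psi4}).

The news is even in both $u$ and $c$. It is constant on the plateau
$|u|<D|c|/2$, which lies between the arrival times of signals from the two holes.
In the wings on either side it decays as
\begin{equation}
 N_0\simeq-\frac{3m_1m_2D^2s^2}{32u^4}.
 \label{eq:tail}
\end{equation}
Its total strain and energy are (Appendix \ref{app:energy})
\begin{equation}
 h_\infty=\int N_0\,du=-\frac{2m_1m_2s^2}{D},\qquad
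 E_0=\|N_0\|^2=\frac{m_1^2m_2^2}{2D^3}.
 \label{eq:E0}
\end{equation}
The source is bilinear in the masses. For any number of holes the leading-order
waveform is therefore the sum of the contributions of all pairs.

\subsubsection{Energy at next-to-leading order}

The correction to the energy is $2\langle N_0,N_1\rangle$, where $N_1$ is the
news at order $\epsilon^3$. Equation (\ref{eq:wave}) contains five contributions.
We express them in units of $\mathcal E=m_1^2m_2^2M/D^4$.

(i) \emph{Source strength.} The factor $1-\epsilon$ changes the energy by
$-2\epsilon E_0=-\mathcal E$.

(ii) \emph{Propagation.} The term $-4U\ddot\sigma$ describes the delay and
scattering of the burst by the Newtonian potential. Consider it together with the
static source $S^0$, and let $\sigma_s=-\Delta^{-1}[S^0]^{\rm TT}$. Then
$\tau=\sigma-\sigma_s$ obeys $[(1+4U)\ddot\tau]^{\rm TT}=\Delta\tau$, which
conserves
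\begin{equation}
 \frac1{64\pi}\int\big[(1+4U)\,\dot\tau_{ij}\dot\tau_{ij}
 +\partial_k\tau_{ij}\,\partial_k\tau_{ij}\big]\,d^3x .
\end{equation}
Initially $\tau=-\sigma_s$ and $\dot\tau=0$, so the value of this integral does
not depend on $U$. At late times the pulse is at $r\simeq t$, the term containing
$U$ decays as $M/t$, and the integral becomes the radiated energy. Propagation
therefore reshapes the pulse but leaves its energy unchanged. The logarithmic
delay is absorbed in the definition of $u$.

(iii) \emph{Displacement of the holes.} The source $S^0$ follows the holes, whose
separation obeys $\ddot D=-M/D^2$. The motion of their midpoint gives news odd in
$c$, which is orthogonal to $N_0$. By Eq.~(\ref{eq:rules}) the remainder is
\begin{equation}
 N_D=\ddot D\int_{-\infty}^u(u-u')\,\partial_DN_0(u')\,du'.
\end{equation}
Between even functions, the kernel $(u-u')\Theta(u-u')$ can be replaced by the
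symmetric kernel $|u-u'|/2$. With $h_0=\int_{-\infty}^uN_0\,du'$ we thus have
\begin{equation}
 2\langle N_0,N_D\rangle=\ddot D\,\partial_DJ,\qquad
 J=\langle h_0,h_\infty-h_0\rangle
  =\Big(\frac5{12}-\frac{\pi^2}{32}\Big)\frac{m_1^2m_2^2}{D}.
 \label{eq:J}
\end{equation}
This contribution is $(5/12-\pi^2/32)\,\mathcal E$.

(iv) \emph{Kinetic stress.} The speeds are $v_A=m_Bt/D^2$, so
Eq.~(\ref{eq:rules}) gives
\begin{equation}
 N_v=\frac{4s^2}{D^4}\sum_Am_Am_B^2\,(u+\vec n\cdot\vec x_A)\,
 \Theta(u+\vec n\cdot\vec x_A),\qquad
 2\langle N_0,N_v\rangle=-\frac13\,\mathcal E .
 \label{eq:Nv}
\end{equation}

(v) \emph{Shift.} The source $S^\beta$ is static at this order. Only the part of
its news that is even in $u$ contributes. By Appendix \ref{app:plane} this part
is
\begin{equation}
 N_\beta^{\rm even}=\frac{m_1m_2M}{D^3}
 \Big[8(1-y)-\frac12y(1-y^2)+\frac12c^2D^2g\Big],
 \label{eq:Nbeta}
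\end{equation}
and it gives
\begin{equation}
 E_\beta=2\langle N_0,N_\beta\rangle
 =\Big(\frac{21\pi^2}{16}-\frac{185}{12}\Big)\mathcal E .
 \label{eq:Ebeta}
\end{equation}

The integrals in Eqs.~(\ref{eq:J}), (\ref{eq:Nv}) and (\ref{eq:Ebeta}) are
evaluated in Appendix \ref{app:energy}. The five contributions add up to
\begin{equation}
 \Big[-1+0+\Big(\frac5{12}-\frac{\pi^2}{32}\Big)-\frac13
 +\Big(\frac{21\pi^2}{16}-\frac{185}{12}\Big)\Big]\mathcal E
 =\Big(\frac{41\pi^2}{32}-\frac{49}3\Big)\mathcal E ,
\end{equation}
which is Eq.~(\ref{eq:main}). The coefficient of $\epsilon$ there is $-7.376$.

In a simulation the burst is separated from the infall signal by a cut at some
time $u=\lambda D$. Equation (\ref{eq:main}) results from expanding the energy
emitted before the cut in $\epsilon$, and then letting $\lambda\to\infty$ in each
of the two coefficients. For $u\gg D$ the sum $N_D+N_v$ grows as
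$2m_1m_2Mus^2/D^4$, which is the quadrupole formula for the infall. Together with
Eq.~(\ref{eq:tail}), this shows that the terms depending on the cut have relative
sizes $\lambda^{-7}$, $\epsilon\lambda^{-2}$ and $\epsilon^2\lambda^3$. All three
are $o(\epsilon)$ for $\epsilon^{-1/7}\ll\lambda\ll\epsilon^{-1/3}$. Both terms of
Eq.~(\ref{eq:main}) are thus independent of the cut.

\subsection{Misner data}

The throats have coordinate radii $R_A=(m_A/2)[1+O(\epsilon)]$. The method of
images \cite{Misner} places a pole of strength $R_A$ at the center of throat $A$.
The image of the companion's central pole has strength $R_AR_B/D$ and lies a
distance $R_A^2/D$ from that center. All further images lie at the same place to
leading order, and each is weaker than the previous one by a factor
$O(\epsilon)$.

Define $\mu_A/2$ as the total strength of the poles in throat $A$, and $\vec x_A$
as their centroid (cf.\ Ref.~\cite{Jaranowski1999}). The Brill-Lindquist data
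with these parameters have the same ADM mass, and the same monopole and dipole at
each hole. Outside the throats the leading difference is the quadrupole of the
images, $(R_AR_B/D)(R_A^2/D)^2$. Thus
\begin{equation}
 \psi_{\rm M}-\psi_{\rm BL}=\sum_A\frac{m_A^5m_B}{64D^3\,r_A^3}\,
 \big[P_2(\cos\theta_A)+O(\epsilon)\big],
 \label{eq:dpsi}
\end{equation}
where $\theta_A$ is the polar angle about hole $A$.

For $r_A\sim D$ this difference is $O(\epsilon^6)$ and does not enter
Eq.~(\ref{eq:wave}). For $r_A\sim m_A$ both data sets are small perturbations of a
Schwarzschild hole. Their difference is $O(\epsilon^3)$ there and evolves
linearly at leading order.

This linear problem is the one that Price and Pullin \cite{Price1994} solved for
the opposite limit of very close holes. Their Eqs.~(10), (11) and (16) state that
a time-symmetric perturbation $\delta\psi=p\,m^3P_2/(32r^3)$ of a hole of mass $m$
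radiates the energy $2m\times3.07\times10^{-6}p^2$. Here $r$ is the isotropic
radius, and the constant was obtained numerically.

The difference between the Misner and Brill-Lindquist waveforms is therefore one
copy of the close-limit waveform from each hole, with amplitude
$p_A=m_A^2m_B/(2D^3)$. The two pulses last a time $O(M)$ and overlap only for
$|c|\lesssim\epsilon$, so their energies add at leading order:
\begin{equation}
 \|N_{\rm M}-N_{\rm BL}\|^2\simeq1.5\times10^{-6}\,
 \frac{m_1^2m_2^2(m_1^3+m_2^3)}{D^6},\qquad
 \frac{\|N_{\rm M}-N_{\rm BL}\|}{\|N_0\|}\simeq1.75\times10^{-3}
 \Big(\frac{m_1^3+m_2^3}{D^3}\Big)^{1/2}.
 \label{eq:misner}
\end{equation}
By the triangle inequality the two burst energies differ by a relative amount of
at most $O(\epsilon^{3/2})$. Equation (\ref{eq:main}) thus holds for Misner data
too.

The same results apply if the data are matched by binding energy, as in
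Ref.~\cite{Sperhake2007}. A quadrupolar perturbation does not change the horizon
area at linear order. The horizon masses of the two sets above therefore agree up
to relative order $\epsilon^4$. Matching them exactly at fixed ADM mass changes
$D$, and hence $N_0$, by a relative amount $O(\epsilon^3)$. This is negligible in
Eq.~(\ref{eq:misner}).

\subsection{Kerr-Schild data}

We now suppose that the constraints are solved with $\tilde\gamma_{ij}$ of
Eq.~(\ref{eq:KS}) as the conformal metric. The method may be a conformal TT
decomposition seeded with the superposed extrinsic curvature, or a thin-sandwich
method with $\partial_t\tilde\gamma_{ij}=0$ (see Ref.~\cite{Pfeiffer2002}). We
assume that it reproduces an isolated Kerr-Schild hole, and that its solution near
each hole can be expanded in the field of the companion.

To first order in the masses the data differ from Eq.~(\ref{eq:BL}) only by a
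gauge transformation, because
\begin{equation}
 \frac{2m}{r}\,\partial_ir\,\partial_jr
 =\frac{2m}{r}\,\delta_{ij}-2m\,\partial_i\partial_jr,\qquad
 K_{ij}=2m\,\partial_i\partial_j\ln r+O(m^2).
 \label{eq:gauge}
\end{equation}
The region $r_A\sim D$ therefore radiates an energy $O(m_1^2m_2^2/D^3)$, as
before. The new effect arises close to the holes. Near hole $A$,
\begin{equation}
 \tilde\gamma_{ij}=\delta_{ij}+\kappa\,e_ie_j
 +\frac{2m_A}{r_A}\,\partial_ir_A\,\partial_jr_A+O(\kappa r_A/D),\qquad
 \kappa=\frac{2m_B}{D}.
\end{equation}
The companion's extrinsic curvature is $O(\epsilon^2)$ in units of $1/m_A$ and
can be dropped.

The hole is spherical with respect to $\delta_{ij}$, but the ambient flat metric
is $\delta_{ij}+\kappa e_ie_j$. This mismatch is a perturbation linear in $\kappa$.
Its radiative part is an axisymmetric quadrupole, and $m_A$ is its only scale. The
strain emitted by hole $A$ must then have the form
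\begin{equation}
 h_A=\kappa\,m_A\,s^2\,H\big(u_A/m_A\big),
 \label{eq:H}
\end{equation}
where $u_A$ is the retarded time measured from that hole. The function $H$ depends
on the method and its inner boundary conditions, but not on the masses or on $D$.

We next show that $H$ is not constant. For $m_A\ll|u_A|\ll D$ the signal follows
from linear theory on the ambient flat metric. Kirchhoff's formula gives
\begin{equation}
 h=\partial_u\mathcal R[\delta\gamma]-2\mathcal R[K],
\end{equation}
up to a constant. Pure traces and symmetrized gradients do not contribute.

In this region the constraint solve adds only a trace to $\delta\gamma_{ij}$, and
only a trace and a symmetrized gradient to $K_{ij}$. The seed $K^i{}_j$ of
Eq.~(\ref{eq:gauge}) is itself a symmetrized gradient once its index is lowered
with a constant metric and the result is symmetrized. So the only term that
contributes, for all the methods considered, is
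$2m_A\partial_ir_A\partial_jr_A/r_A$.

In orthonormal coordinates of the ambient metric, centered on the hole, we have
$r_A^2=\vec x^{\,2}-\kappa(\vec e\cdot\vec x)^2$ to first order in $\kappa$. On the
plane $\vec n\cdot\vec x=-u_A$ this becomes
\begin{equation}
 r_A^2=X'^2+Y^2+u_A^2[1+O(\kappa)],\qquad X'=\sqrt{1-\kappa s^2}\,(X-X_0),
\end{equation}
with $X_0$ constant on the plane. Hence
$\delta\gamma_+=m_A[(1-\kappa s^2)X'^2-Y^2]/r_A^3$. In polar coordinates for
$(X',Y)$, with a large cutoff $\Lambda$, we obtain
\begin{equation}
 \mathcal R[\delta\gamma]=-\frac{\kappa m_As^2}{4}
 \int_0^\Lambda\frac{\varrho^3\,d\varrho}{(\varrho^2+u_A^2)^{3/2}}
 =-\frac{\kappa m_As^2}{4}\big[\Lambda-2|u_A|+O(u_A^2/\Lambda)\big].
\end{equation}
The cutoff disappears on differentiation, which leaves
$h_A=\frac12\kappa m_As^2\,{\rm sgn}(u_A)$ up to a constant. Thus
$H(\infty)-H(-\infty)=1$, and each hole emits the step
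\begin{equation}
 \Delta h_A=\frac{2m_1m_2\sin^2\theta}{D}
 \label{eq:step}
\end{equation}
within a time of order $m_A$.

As in the zero-frequency limit of Ref.~\cite{Smarr1977}, a step has a flat energy
spectrum, $dE/d\omega=(16\pi^2)^{-1}\int(\Delta h)^2d\Omega$. For $\omega D\gg1$
the interference between the two holes averages out. With
$\int s^4d\Omega=32\pi/15$ we find
\begin{equation}
 \frac{dE}{d\omega}\simeq\frac{16\,m_1^2m_2^2}{15\pi D^2}
 \qquad\text{for}\quad D^{-1}\ll\omega\ll M^{-1}.
 \label{eq:spectrum}
\end{equation}
The Brill-Lindquist spectrum falls as $\omega^{-4}$ in this range, because $N_0$
is continuous with a piecewise smooth derivative.

The total energy follows from Eq.~(\ref{eq:H}),
\begin{equation}
 E^{\rm KS}_{\rm ini}\simeq C\,\frac{m_1m_2M}{D^2},\qquad
 C=\frac8{15}\int_{-\infty}^{\infty}H'(z)^2\,dz,\qquad
 \frac{E^{\rm KS}_{\rm ini}}{E^{\rm BL}_{\rm ini}}\simeq\frac{2CMD}{m_1m_2}.
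 \label{eq:EKS}
\end{equation}
The constant $C$ is strictly positive because $H$ changes by one. Its value
depends on the strong-field region, and we have not calculated it. The step
(\ref{eq:step}), the spectrum (\ref{eq:spectrum}) and the power of $D$ are the same
for all the methods considered.

The steps are absent if the companion's field is suppressed near each hole. This
is what the attenuation functions of Ref.~\cite{Marronetti2000} and the Gaussian
weights of Refs.~\cite{Lovelace2009,Varma2018} do, so Eq.~(\ref{eq:EKS}) does not
apply to such data. A related defect of plain superposition, involving the volume
element, is known for boson stars \cite{Helfer2022}.

\section{Testing the results}
\label{sec:tests}

\subsection{Analytic tests}

For the infalling binary the Newtonian quadrupole moment has
$\ddot Q_{zz}=-2m_1m_2/D$ at $t=0$. The total strain in Eq.~(\ref{eq:E0}) equals
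$\ddot Q_{zz}s^2$, as it must if the burst is to join the infall signal.

Equation (\ref{eq:tail}) implies an early mass loss of
$3m_1^2m_2^2D^4/(17920\,|u|^7)$. Reference \cite{Kroon2003} finds the same power of
$u$, with a coefficient quadratic in the Newman-Penrose constant. For these data
that constant is proportional to $m_1m_2D^2$.

The 3PN Hamiltonian gives a sharper test. The ADM mass of the data (\ref{eq:BL})
is $\mu_1+\mu_2$, and $m_A=\mu_A[1+\mu_B/(2D)]$ \cite{Brill1963}. With $P=m_1m_2$
this gives
\begin{equation}
 H_{\rm BL}=M-\frac PD+\frac{PM}{2D^2}-\frac{P(M^2+P)}{4D^3}
 +\frac{PM(M^2+3P)}{8D^4}+\dots
\end{equation}
Time-symmetric data with $\sigma=(1-\epsilon)\sigma_s$ have a mass that is lower
by $E_0-\mathcal E$.

In the ADM gauge it is $\psi^4\sigma$, rather than $\sigma$, that is TT. The two
gauges differ by a displacement $\xi$ such that $L\xi$ is the longitudinal part of
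$-2U\sigma_s$. At fixed coordinate separation this lowers the mass by a further
\begin{equation}
 \sum_A\vec F_A\cdot\vec\xi(\vec x_A)
 =-\frac1{32\pi}\int L\xi\cdot L\dot\beta\,d^3x
 =\frac1{64\pi}\int\sigma_s\cdot S^\beta\,d^3x=\frac12E_\beta .
\end{equation}
The first equality uses the momentum constraint. Subtracting both amounts from
$H_{\rm BL}$ and inserting Eq.~(\ref{eq:Ebeta}), we obtain
\begin{equation}
 M-\frac PD+\frac{PM}{2D^2}-\frac{P(M^2+3P)}{4D^3}
 +\frac{PM}{D^4}\Big[\frac{M^2}8
 +\Big(\frac{109}{12}-\frac{21\pi^2}{32}\Big)P\Big].
\end{equation}
This is exactly the static part of the Hamiltonian of Damour, Jaranowski and
Sch\"afer \cite{Damour2001}, which we did not use in the derivation. The agreement
tests $E_0$ and the two largest corrections, (i) and (v).

\subsection{Comparison with published simulations}

The energies in Ref.~\cite{Sperhake2007} were obtained from $\Psi_4$ at a radius
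$r_{\rm ex}$ of 90 ADM masses. At finite radius a multipole of $r\Psi_4$ acquires
the additional term $(\ell-1)(\ell+2)N/(2r)$ \cite{Nakano2015}. The burst ends with
the nonzero, purely quadrupolar strain $h_\infty$, so the measured energy is
increased by
\begin{equation}
 E_{\rm ex}=\frac1{8\pi r_{\rm ex}}\int h_\infty^2\,d\Omega
 =\frac{16\,m_1^2m_2^2}{15\,D^2r_{\rm ex}}.
\end{equation}
This correction has relative size $D/r_{\rm ex}$ and is not negligible there.

The simulations have $\mu_1=\mu_2=1/2$. In terms of these bare masses
Eq.~(\ref{eq:main}) can be written in either of the forms
\begin{equation}
 E_a=\frac{1-6.376/D}{32D^3},\qquad E_b=\frac1{32(D+2.125)^3}.
\end{equation}
They agree to the order calculated, and their difference indicates the size of the
omitted terms. Table \ref{tab:comparison} shows that they bracket the measured
values within the quoted errors, whereas the leading order alone is too large. The
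separations are moderate, so this is only a consistency check.

\begin{table}[h]
\caption{Burst energies of Brill-Lindquist data in units of $10^{-5}$ of the ADM
mass. The bare masses are used throughout. The last column is from Table II of
Ref.~\cite{Sperhake2007}. \label{tab:comparison}}
\begin{ruledtabular}
\begin{tabular}{lccccc}
Model & $D$ & $E_0+E_{\rm ex}$ & $E_a+E_{\rm ex}$ & $E_b+E_{\rm ex}$ & measured\\
\hline
BL1 & 8.6  & 5.9 & 2.3 & 3.5 & $3.1\pm0.1$\\
BL2 & 10.2 & 3.7 & 1.8 & 2.4 & $2.2\pm0.1$\\
BL3 & 12.5 & 2.1 & 1.3 & 1.5 & $1.4\pm0.1$\\
BL4 & 14.6 & 1.4 & 0.9 & 1.0 & $0.9\pm0.1$\\
\end{tabular}
\end{ruledtabular}
\end{table}

For model BL1, Eq.~(\ref{eq:misner}) predicts a relative difference of about
$3.5\times10^{-5}$ from the Misner burst. This is three orders of magnitude below
the errors of those simulations. The Kerr-Schild runs of Ref.~\cite{Sperhake2007}
violate the constraints and do not test Eq.~(\ref{eq:EKS}).

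\section{Summary and conclusions}
\label{sec:summary}

We have determined how the initial burst of a head-on collision depends on the
type of data, for any mass ratio and large separation. For Brill-Lindquist data
the waveform (\ref{eq:psi4}) and the energy (\ref{eq:main}) contain no fitted or
numerically determined constants. They can serve as benchmarks for evolution codes
and for wave extraction.

Misner data add one close-limit pulse from each hole, with an energy of order
$D^{-6}$. This explains why the two conformally flat bursts could not be told
apart numerically.

In the plain Kerr-Schild superposition each hole is deformed at first order in
$M/D$. The deformation lies in the conformal metric and therefore survives the
constraint solve. Each hole changes the strain by as much as the whole
Brill-Lindquist burst does, but within a time of order $M$ instead of $D$. The
energy is accordingly larger by a factor of order $D/M$.

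Two problems remain open. The constant $C$ in Eq.~(\ref{eq:EKS}) requires one
quadrupolar perturbation calculation for each method of solving the constraints.
The extension to orbiting and spinning holes requires, in addition, the
strong-field relaxation of the individual holes.

\appendix

\section{Integrals over planes}
\label{app:plane}

On a plane at distance $w_A$ from hole $A$, the two-dimensional Fourier transforms
about the foot point of the hole are
\begin{equation}
 \frac1{r_A}\to\frac{2\pi}{k}\,e^{-kw_A},\qquad
 r_A\to-\frac{2\pi}{k^3}\,(1+kw_A)\,e^{-kw_A}.
\end{equation}
The foot points of the two holes are separated by $b$ along $X$. We use the
standard Laplace transforms
\begin{equation}
 \int_0^\infty J_1(kb)\,e^{-kw}dk=\frac{1-y}{b},\qquad
 \int_0^\infty k^jJ_2(kb)\,e^{-kw}dk=
 \frac q2,\;\;\frac q\rho,\;\;g,\;\;\frac{3b^2}{\rho^5}
 \quad(j=-1,0,1,2).
 \label{eq:laplace}
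\end{equation}
Parseval's identity then gives
\begin{align}
 \int\Big(\partial_X\frac1{r_1}\,\partial_X\frac1{r_2}
 -\partial_Y\frac1{r_1}\,\partial_Y\frac1{r_2}\Big)dX\,dY&=-2\pi g,\\
 \int\frac1{r_2}\,\partial_X\frac1{r_1}\,dX\,dY&=-2\pi\,\frac{1-y}{b},\\
 \int\frac1{r_2}\,(\partial_X^2-\partial_Y^2)\,r_1\,dX\,dY&=-2\pi W,\qquad
 W=\frac q2+\frac{w_1q}{\rho}.
\end{align}
The first of these yields Eq.~(\ref{eq:N0}).

For the shift term, $S^\beta_+=4U(\partial_X\dot\beta_X-\partial_Y\dot\beta_Y)$.
Take $U$ from hole 2, and $\dot\beta$ in Eq.~(\ref{eq:shift}) from hole 1. Writing
$\vec\nabla r_1=-\partial r_1/\partial\vec x_1$, the last two integrals give the
news
\begin{equation}
 \frac{m_1m_2^2}{D^2}\Big[\frac{8(1-y)}{D}
 +\vec e\cdot\frac{\partial W}{\partial\vec x_1}\Big].
\end{equation}

Let $\zeta=Dc/2-u$, so that $w_1=|\zeta|$. At fixed $w_2$ we have
$\vec e\cdot\partial/\partial\vec x_1=-s\,\partial_b-c\,\partial_\zeta$ and
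$\partial_\zeta W=-\zeta g$. Taking the part even in $u$ replaces $\zeta$ by $Dc/2$,
and $W$ by $q(1+y)/2=(1-y)/2$. Since $\partial_by=-yb/\rho^2$,
\begin{equation}
 \Big[\vec e\cdot\frac{\partial W}{\partial\vec x_1}\Big]^{\rm even}
 =-\frac{y(1-y^2)}{2D}+\frac{Dc^2g}{2}.
\end{equation}
Adding the term with the holes exchanged gives Eq.~(\ref{eq:Nbeta}).

\section{Energy integrals}
\label{app:energy}

We set $D=1$ and suppress the mass factors. For integrands even in $c$,
$\langle F,G\rangle=\frac14\int_0^1dc\int du\,FG$. The plateau has length $c$, and
on it $y=c$ and $g=f(c)$. For integrands even in $u$, the two wings together give
$\int_c^\infty dw$, or $c<y<1$. There
\begin{equation}
 g=\frac{(1-y^2)f}{s^2},\qquad g\,dw=\frac{f\,dy}{s\sqrt{1-y^2}} .
\end{equation}
We exchange the integrations over $c$ and $y$ using
\begin{equation}
 \int_0^y\frac{dc}{s}=\arcsin y,\qquad
 \int_0^y\frac{dc}{s^3}=\frac{y}{\sqrt{1-y^2}},\qquad
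 \int_0^y\frac{c^2dc}{s^3}=\frac{y}{\sqrt{1-y^2}}-\arcsin y .
\end{equation}
Since $f=2/(1+y)-y$, the remaining integrals are elementary:
\begin{gather}
 \int_0^1yf^2\,dy=\frac14,\qquad
 \int_0^1y^3f^2\,dy=8\ln2-\frac{11}2,\qquad
 \int_0^1y^2(1-y^2)f\,dy=\frac1{12},\nonumber\\
 \int_0^1y(1-y)f\,dy=\frac{35}{12}-4\ln2,\qquad
 \int_0^1\frac{(1-y)f\arcsin y}{\sqrt{1-y^2}}\,dy
 =4\ln2-\frac34-\frac{3\pi^2}{16}.
\end{gather}
For the last two we used $(1-y)f=y^2-y-2+4/(1+y)$, and for the last also
$\int_0^{\pi/2}\varphi\,d\varphi/(1+\sin\varphi)=\ln2$.

\emph{Leading order.} We have $E_0=\int_0^1dc\int g^2du$. The plateau and the pair
of wings each give $\int_0^1yf^2dy$, so $E_0=1/2$. By Eq.~(\ref{eq:laplace}),
$h_0=-q/\rho$ in the early wing. Hence $h_\infty=-2q(c)-2cf(c)=-2s^2$, and
$h_0=-s^2-2f(c)u$ on the plateau.

\emph{Displacement.} The plateau contributes $cs^4-c^3f(c)^2/3$ to
$\int h_0(h_\infty-h_0)\,du$. In the wings we use $dw=-\rho\,dq/(2q)$ and
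$\rho=s(1+q)/(2\sqrt q)$. With $T=\sqrt{q(c)}=\tan(\theta/2)$,
\begin{equation}
 \int_c^\infty\Big(\frac{2s^2q}{\rho}-\frac{q^2}{\rho^2}\Big)dw
 =(1-c)^2-\frac2s\Big(\frac{T^3}3-T+\frac\theta2\Big).
\end{equation}
Over $0<\theta<\pi/2$ the integrals of $T$ and $T^3$ are $\ln2$ and $1-\ln2$.
Therefore
\begin{equation}
 4J=\frac16-\frac13\Big(8\ln2-\frac{11}2\Big)+\frac13
 -\Big(\frac23-\frac83\ln2+\frac{\pi^2}8\Big)=\frac53-\frac{\pi^2}8 .
\end{equation}

\emph{Kinetic stress.} Write $z\Theta(z)=(|z|+z)/2$ with $z=u\pm c/2$. The part
linear in $z$ drops out by parity in $u$ and $c$. In $\int|N_0|\,|u\pm c/2|\,du$ the
plateau gives $c^2f(c)$ and the wings give $(c+\frac12)q(c)$. Their sum is
$q(c)[\frac12+c(1+c)^2]$. Since $s^2q(c)=(1-c)^2$,
\begin{equation}
 2\langle N_0,N_v\rangle
 =-\int_0^1(1-c)^2\Big[\frac12+c(1+c)^2\Big]dc=-\frac13 .
\end{equation}

\emph{Shift.} Here $-E_\beta=\int_0^1dc\int g\,N_\beta^{\rm even}du$. The plateau
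contributes
\begin{equation}
 8\Big(\frac{35}{12}-4\ln2\Big)-\frac1{24}+\frac12\Big(8\ln2-\frac{11}2\Big)
 =\frac{493}{24}-28\ln2 .
\end{equation}
In the wings, the terms containing $\arcsin y$ combine with the factor
$8(1-y)-\frac12(1-y^2)(y+f)=7(1-y)$. The wings thus contribute
\begin{equation}
 7\int_0^1\frac{(1-y)f\arcsin y}{\sqrt{1-y^2}}\,dy+\frac12\int_0^1yf^2dy
 =28\ln2-\frac{41}8-\frac{21\pi^2}{16}.
\end{equation}
The sum is $185/12-21\pi^2/16$, which gives Eq.~(\ref{eq:Ebeta}).

\begin{thebibliography}{99}
\bibitem{Chaudhary2026} H.~Chaudhary \emph{et al.}, arXiv:2610.24283.
\bibitem{Sperhake2007} U.~Sperhake, Phys. Rev. D {\bf 76}, 104015 (2007),
 gr-qc/0606079.
\bibitem{Brill1963} D.~R. Brill and R.~W. Lindquist, Phys. Rev. {\bf 131}, 471
 (1963).
\bibitem{Misner} C.~W. Misner, Phys. Rev. {\bf 118}, 1110 (1960); Ann. Phys.
 (N.Y.) {\bf 24}, 102 (1963); R.~W. Lindquist, J. Math. Phys. {\bf 4}, 938 (1963).
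\bibitem{Matzner1999} R.~A. Matzner, M.~F. Huq and D.~Shoemaker, Phys. Rev. D
 {\bf 59}, 024015 (1999).
\bibitem{Lovelace2009} G.~Lovelace, Class. Quantum Grav. {\bf 26}, 114002 (2009).
\bibitem{Varma2018} V.~Varma, M.~A. Scheel and H.~P. Pfeiffer, Phys. Rev. D
 {\bf 98}, 104011 (2018).
\bibitem{Higginbotham2019} K.~Higginbotham \emph{et al.}, arXiv:1907.00027.
\bibitem{Tichy2003} W.~Tichy, B.~Br\"ugmann, M.~Campanelli and P.~Diener, Phys.
 Rev. D {\bf 67}, 064008 (2003); B.~J. Kelly, W.~Tichy, M.~Campanelli and B.~F.
 Whiting, arXiv:0704.0628.
\bibitem{JMcD2009} N.~K. Johnson-McDaniel, N.~Yunes, W.~Tichy and B.~J. Owen,
 Phys. Rev. D {\bf 80}, 124039 (2009).
\bibitem{Price1994} R.~H. Price and J.~Pullin, Phys. Rev. Lett. {\bf 72}, 3297
 (1994). Equation numbers refer to gr-qc/9402039.
\bibitem{Abrahams1996} A.~M. Abrahams and R.~H. Price, Phys. Rev. D {\bf 53}, 1972
 (1996).
\bibitem{Gleiser2002} R.~J. Gleiser, G.~Khanna and J.~Pullin, gr-qc/9905067.
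\bibitem{Martel2002} K.~Martel and E.~Poisson, Phys. Rev. D {\bf 66}, 084001
 (2002).
\bibitem{Lousto2004} C.~O. Lousto and R.~H. Price, gr-qc/0401045.
\bibitem{Kroon2003} J.~A. Valiente Kroon, gr-qc/0206050.
\bibitem{Blanchet2003} L.~Blanchet, Phys. Rev. D {\bf 68}, 084002 (2003).
\bibitem{Faye2004} G.~Faye, P.~Jaranowski and G.~Sch\"afer, Phys. Rev. D {\bf 69},
 124029 (2004).
\bibitem{Jaranowski1999} P.~Jaranowski and G.~Sch\"afer, Phys. Rev. D {\bf 60},
 124003 (1999).
\bibitem{Bonazzola2004} S.~Bonazzola, E.~Gourgoulhon, P.~Grandcl\'ement and
 J.~Novak, Phys. Rev. D {\bf 70}, 104007 (2004).
\bibitem{effacement} T.~Damour, in \emph{Gravitational Radiation}, edited by
 N.~Deruelle and T.~Piran (North-Holland, Amsterdam, 1983); K.~S. Thorne and J.~B.
 Hartle, Phys. Rev. D {\bf 31}, 1815 (1985).
\bibitem{Pfeiffer2002} H.~P. Pfeiffer, G.~B. Cook and S.~A. Teukolsky, Phys. Rev. D
 {\bf 66}, 024047 (2002).
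\bibitem{Smarr1977} L.~Smarr, Phys. Rev. D {\bf 15}, 2069 (1977).
\bibitem{Marronetti2000} P.~Marronetti \emph{et al.}, gr-qc/0001077.
\bibitem{Helfer2022} T.~Helfer \emph{et al.}, arXiv:2108.11995.
\bibitem{Damour2001} T.~Damour, P.~Jaranowski and G.~Sch\"afer, Phys. Lett. B
 {\bf 513}, 147 (2001); see also G.~Sch\"afer and P.~Jaranowski, arXiv:1805.07240.
\bibitem{Nakano2015} H.~Nakano, J.~Healy, C.~O. Lousto and Y.~Zlochower, Phys.
 Rev. D {\bf 91}, 104022 (2015).
\end{thebibliography}

\end{document}
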